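\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[hypertexnames=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ber}{\mathrm{Ber}}
\newcommand{\pff}{\operatorname{Pf}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[1]{\langle#1\rangle}

\begin{document}

\title{Localization on Supermanifolds with Degenerate Vanishing Locus}
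\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be an odd vector field on a real or CS supermanifold $M$ of dimension $n|m$ such that $Q^2$ comes from a torus action, and let $\mu$ be a compactly supported $Q$-invariant density. Assuming nothing about the vanishing space $N$ of $Q$, we show that $\int_M\mu$ is determined by the restriction of $\mu$ to the infinitesimal neighborhood of $N$ of order $\min(m,\lfloor(n+m)/2\rfloor)$. This order is optimal in every dimension. We also prove a closed localization formula that needs no non-degeneracy. It always reduces the integral to the vanishing space of $Q^2$, and it is supported on $N_{\red}$ whenever $N$ is a subsupermanifold.

On compact real supermanifolds, the bound on the order and the formula on $N_{\red}$ hold without a torus action, provided that the flow of $Q^2$ has subpolynomial growth. Both fail for linear growth.
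\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The formulas of Duistermaat and Heckman \cite{DH}, Berline and Vergne \cite{BV} and Atiyah and Bott \cite{AB} express the integral of an equivariantly closed form through data at the fixed points of a torus. Schwarz and Zaboronsky \cite{SZ} recognized this as a property of an odd vector field $Q$ on a supermanifold $M$ whose square is \emph{compact}, that is, comes from a torus action. They proved that the integral of a $Q$-invariant density $\mu$ depends only on the germ of $\mu$ along the vanishing space $N$ of $Q$. When $N$ is a non-degenerate subsupermanifold they showed that the restriction of $\mu$ to $N$ suffices, and they evaluated the integral when $N$ is also finite. Zakharevich \cite[\S5.2]{Z} evaluated it for every non-degenerate $N$:
\begin{equation}\label{eq:Z}
\int_M\mu=(-2\pi)^l\int_N\inner{\sqrt{\ber(L)}\otimes o,\mu}.
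\end{equation}
Here $2l|2l$ is the codimension of $N$, $L$ is the action of $\cL_Q$ on its normal bundle, and $o$ is an orientation determined by $L^2$. Non-degeneracy means that $L$ is invertible.

Serganova and Vaintrob \cite{SV} extended the case of isolated non-degenerate zeros to CS manifolds, with $Q^2$ in the complexified Lie algebra of a torus, and stated the non-isolated case as an expectation. In the algebraic setting, Serganova and Sherman \cite{SS} showed that the $Q$-cohomology of functions is unchanged by restriction to suitable invariant subvarieties, among them the vanishing space of $Q^2$. Related integration formulas are due to Bruzzo and Fucito \cite{BF} and to Abath, Corr\^ea and Rodr\'iguez Pe\~na \cite{ACR} for isolated zeros, and to Lavaud \cite{La} for equivariant forms on supermanifolds.

Non-degeneracy is a severe restriction. For $Q=d+\iota_v$ on $\Pi TX$ it forces the zeros of $v$ to be isolated, so \eqref{eq:Z} does not contain the classical formula for fixed sets of positive dimension. In this paper we remove this hypothesis, for real and CS manifolds alike, and we weaken the compactness hypothesis.

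Our first result concerns an arbitrary, possibly singular, vanishing space. Let $I_Q$ be the ideal of $N$, let $\dim M=n|m$, and put
\[
\kappa=\kappa(n|m):=\min\Big(m,\Big\lfloor\frac{n+m}{2}\Big\rfloor\Big).
\]
We prove that $\int_M\mu$ depends only on $\mu$ modulo $I_Q^{\kappa+1}$, and that $\kappa$ cannot be lowered for any $n$ and $m$ (Theorem \ref{thm:order}). The idea that an infinitesimal neighborhood should suffice appears, for $Q^2=0$, in work of Schwarz \cite{S}. It matters that the neighborhood is defined by $I_Q$. Even when $Q$ vanishes at a single point, the Taylor series of $\mu$ at that point need not determine the integral (Example \ref{ex:flat}).

Our second result is the closed formula
\[
\int_M\mu=(2\pi)^{c/2}\int_M\mu\,\pff(A+\Omega)\,\theta^1\cdots\theta^c\,\delta(Q\theta)
\]
of Theorem \ref{thm:formula}. It is attached to any submanifold $Y\subset M_{\red}$ of codimension $c$ that consists of fixed points and contains $N\cap M_{\red}$ in the sense of ideals. The matrix $A+\Omega$ is the equivariant curvature of the normal bundle of $Y$, and the $\theta^i$ are odd functions such that the $Q\theta^i$ reduce to normal coordinates. One choice of $Y$ is always available. It gives an integral over the vanishing space of $Q^2$, which for $\Pi TX$ is the full Berline--Vergne formula (Corollary \ref{cor:F}). If $N$ is any subsupermanifold, one may take $Y=N_{\red}$ (Corollary \ref{cor:clean}). If $N$ is non-degenerate, we recover \eqref{eq:Z} and obtain the CS version expected in \cite{SV} (Corollary \ref{cor:nondeg}).

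Compactness of $Q^2$ cannot simply be dropped, as is already stressed in \cite{SZ}. For compact real $M$ we replace it by the condition that the flow of $Q^2$ grows more slowly than every power of time. The bound on the order and the formulas on $N_{\red}$, including \eqref{eq:Z}, survive (Theorems \ref{thm:order} and \ref{thm:slow}). Linear growth destroys localization altogether (Example \ref{ex:linear}). We do not determine what happens at intermediate rates. A different weakening of compactness, for the statement about germs, is \cite[Theorem 2]{SZ}.

As in \cite{SZ,Z}, we insert a factor $e^{-\lambda Q\sigma}$ and let $\lambda\to\infty$. The phase $Q\sigma$ is now degenerate, so stationary phase does not apply. For the closed formula we choose $\sigma$ so that the phase is exactly Gaussian, adapting the construction of Mathai and Quillen \cite{MQ}. For the bound on the order we observe that the most singular terms of $e^{-\lambda Q\sigma}$ always come with a Jacobian minor of the coefficients of $Q$. Such minors are small on average where $Q$ is small, which we prove by Yomdin's method of polynomial approximation \cite{Y}.

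In \S\ref{sec:calculus} we fix notation and prove two lemmas on vector fields. In \S\ref{sec:laplace} we establish the asymptotic estimates. The localization theorems are stated and proved in \S\ref{sec:localization}.

\section{Calculus on CS Manifolds}\label{sec:calculus}

\subsection{CS Manifolds and Integration}

A CS manifold $M$ of dimension $n|m$ is a ringed space locally modeled on $C^\infty(\R^n,\CC)[\xi^1,\dots,\xi^m]$; see \cite{DM,SV}. A real supermanifold is regarded as a CS manifold by complexifying its functions. We write $X=M_{\red}$. The ideal generated by odd functions is $J$, the class of $f$ modulo $J$ is $f_{\red}$, and $W$ is the vector bundle on $X$ dual to $J/J^2$.

Even coordinates are only required to have real reductions, and smooth functions of them are defined by Taylor expansion. With this convention the inverse function theorem, Berezin integration and the splitting $\cO_M\cong\Gamma(\bigwedge W^*)$ of \cite{Ba} work as in the real case. Submanifolds may have components of different dimensions. Formulas involving a codimension are then summed over components.

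Densities are sections of $\ber(TM^*)\otimes\ori_{(1,0)}(TM)$, where $\ori_{(1,0)}$ refers to orientations of the even part. In a chart,
\[
\int[dx\,d\xi]\sum_Kf_K(x)\xi^K=\int f_{\{1,\dots,m\}}\,dx .
\]
We call the $f_K$ the \emph{coefficients} of $f=\sum f_K\xi^K$. For a sheaf of ideals $I$, we write $\mu\equiv0\bmod I$ if locally $\mu=[dx\,d\xi]f$ with $f\in I$. A compactly supported density is invariant under a vector field $Q$ if and only if
\begin{equation}\label{eq:invariance}
\int_M\mu\,Qf=0\qquad\text{for all functions }f.
\end{equation}

\subsection{Delta Functions}\label{sub:delta}

Let $u$ be a column of $c$ even functions whose reductions are real and have independent differentials along their common zero set. Near each zero, $u$ is part of a chart. Hence for compactly supported $\mu$ the limit
\begin{equation}\label{eq:delta}
\int_M\mu\,\delta(u):=\lim_{\lambda\to\infty}\Big(\frac{\lambda}{2\pi}\Big)^{c/2}\int_M\mu\,e^{-\lambda u^tu/2}
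\end{equation}
exists. In such a chart it is computed by setting $u=0$ and omitting $du$.

Suppose that a subsupermanifold $P$ of codimension $2l|2l$ is cut out by even coordinates $u^i$ and odd coordinates $\psi^i$. The basis $\partial/\partial u^i,\partial/\partial\psi^i$ of the normal bundle $\nu_P$ determines a section $[u|\psi]$ of $\ber(\nu_P)\otimes\ori_{(1,0)}(\nu_P)$. Contraction with this section turns densities on $M$ into densities on $P$, and
\begin{equation}\label{eq:contraction}
\int_M\mu\,\psi^1\cdots\psi^{2l}\,\delta(u)=\int_P\inner{[u|\psi],\mu}.
\end{equation}

\subsection{Vanishing Spaces}

The vanishing space of a vector field $Z$ is defined by the ideal $I_Z$ generated by $Z(\cO_M)$. Throughout, $Q$ is an odd vector field, $N$ is its vanishing space, and $V=Q^2$. The map $\psi\mapsto(Q\psi)_{\red}$ on odd functions defines a section $b$ of $W$, with components $b^\alpha=(Q\xi^\alpha)_{\red}$. We denote its zero set by $R_Q\subset X$. The image of $I_Q$ in $C^\infty_X$ is the ideal $(b)$ generated by the $b^\alpha$.

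\begin{defn}
The vector field $Q$ is \emph{clean} if $R_Q$ is a submanifold and $(b)$ is the ideal of all functions vanishing on it. It is \emph{non-degenerate} if $N$ is a subsupermanifold and $Q$ acts invertibly on the conormal bundle $I_Q/I_Q^2$.
\end{defn}

The second notion is that of \cite{Z}. If $N$ is a subsupermanifold, degenerate or not, then $Q$ is clean and $R_Q=N_{\red}$.

\subsection{Compact Vector Fields}

\begin{defn}
An even vector field $V$ is \emph{compact} if a compact torus $T$ acts on $M$ and $V$ is induced by an element of $\mathrm{Lie}(T)\otimes\CC$.
\end{defn}

We always replace $T$ by the smallest subtorus whose complexified Lie algebra contains this element. Then no non-zero weight vanishes on it. By Fourier expansion, a function or vector field annihilated by $\cL_V$ is $T$-invariant. In particular, if $V=Q^2$ is compact then $Q$ is $T$-invariant.

\begin{lem}\label{lem:compact}
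Suppose that $V=Q^2$ is compact.
\begin{enumerate}[(i)]
\item There is a $T$-equivariant splitting $\cO_M\cong\Gamma(\bigwedge W^*)$.
\item The ideal $I_V$ defines a subsupermanifold with reduced manifold $X^T\supset R_Q$, and $Q$ is tangent to it. Each of its components that meets $R_Q$ has codimension of the form $2l|2l$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A splitting gives an algebra homomorphism $\pi:C^\infty_X\to\cO_M$ lifting the identity. It is equivariant modulo $J^2$. Suppose that $\pi$ is equivariant modulo $J^{2j}$. For $g\in T$, the difference $g\pi g^{-1}-\pi$ takes values in $J^{2j}$ and is a derivation modulo $J^{2j+2}$. Its average over $T$ is therefore congruent to $Z\pi$ modulo $J^{2j+2}$, for an even vector field $Z$ with $Z\cO_M\subset J^{2j}$. This $Z$ is nilpotent. The homomorphism $e^Z\pi$ is congruent to the average of $g\pi g^{-1}$, so it is equivariant modulo $J^{2j+2}$. After finitely many steps $\pi$ is equivariant. Averaging a $C^\infty_X$-linear lift of $J/J^2$ to odd functions completes the splitting.

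(ii) By minimality of $T$, the reduction of $V$ vanishes exactly on $X^T$. By (i), each point of $X^T$ has a chart in which $T$ acts linearly. There $I_V$ is generated by the linear functions of non-zero weight, so it defines a subsupermanifold. Its even codimension is even, because the non-zero weights of a real representation come in pairs. We have $I_V\subset I_Q$, and $QI_V\subset I_V$ since $Q$ commutes with $V$. At $x\in R_Q$, the field $Q$ preserves the maximal ideal $\mathfrak m_x$ and acts on $I_V/\mathfrak m_xI_V$ as an odd operator with invertible square. Hence the even and odd codimensions agree at $x$.
\end{proof}

The algebraic counterpart of (ii) is in \cite{SS}.

\subsection{Slow Vector Fields}

Let $M$ be a compact real supermanifold. Cover it by finitely many compact subsets of charts, and let $\|f\|_k$ be the largest $C^k$ norm of a coefficient of $f$ on these sets.

\begin{defn}
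A real even vector field with flow $\phi_s$ is \emph{slow} if $\|\phi_s^*f\|_k=O(|s|^\gamma)$ as $|s|\to\infty$, for every function $f$, every $k$ and every $\gamma>0$.
\end{defn}

Whenever $Q^2$ is assumed slow, it is understood that $M$ is compact and that $M$, $Q$ and all auxiliary choices are real. Real compact vector fields are slow. The converse is false.

\begin{example}
Let $X=S^2\times S^2\times S^2$, with longitudes $\varphi_1,\varphi_2,\varphi_3$. Choose $a\in\R$ and integers $p_j$ and $0<q_1<q_2<\cdots$ such that $\beta_j=q_ja-p_j$ satisfies $0<|\beta_j|<e^{-q_j}$. Put $\vartheta_j=q_j\varphi_2-p_j\varphi_1$. Let $\chi\neq0$ be a smooth function of the first two latitudes that vanishes when either is near a pole, and let
\[
v=\partial_{\varphi_1}+a\,\partial_{\varphi_2}+\Big(1+\chi\sum_j\beta_j\cos\vartheta_j\Big)\partial_{\varphi_3}.
\]
In time $s$ the third sphere turns by $s+\chi\sum_j(\sin(\vartheta_j+\beta_js)-\sin\vartheta_j)$. For $0<\gamma\le1$ the second term has $C^k$ norm $O(\sum_jq_j^k|\beta_js|^\gamma)=O(|s|^\gamma)$. Its $\varphi_2$-derivative is unbounded, since at $s=\pi/\beta_j$ it has a Fourier coefficient of size $q_j|\chi|$. Thus $Q=d+\iota_v$ on $\Pi TX$ has a square that is slow but not compact. It has eight zeros, all non-degenerate.
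\end{example}

Along a submanifold of zeros, a slow vector field is compact to any finite order.

\begin{lem}\label{lem:normalform}
Let $V$ be slow. Let $Y\subset X$ be a closed submanifold, with normal bundle $\nu_Y$ in $X$ and ideal $\cI$ in $\cO_M$, and suppose that $V\cO_M\subset\cI$. For every $r$, a neighborhood of $Y$ in $M$ can be identified with a neighborhood of the zero section in $\nu_Y\oplus\Pi W|_Y$ so that
\[
(V-V_0)\cO_M\subset\cI^r,
\]
where $V_0$ comes from a torus acting linearly on the fibers.
\end{lem}

\begin{proof}
Start with any identification and take the Taylor expansion $V_0+V_1+\cdots$ of $V$, where $V_j$ raises the degree in the fiber coordinates by $j$. The field $V_0$ kills functions on $Y$ and is given by an endomorphism $\Lambda$ of the bundle $\cI/\cI^2$. The flow of $V$ acts on this bundle by $e^{s\Lambda}$, so $e^{s\Lambda}$ has $C^1$ norm $o(|s|)$. In particular $\Lambda$ is semisimple with imaginary eigenvalues at every point.

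On a dense open subset of $Y$, the distinct eigenvalues $i\beta_j$ are locally smooth functions with constant multiplicities $m_j$. There
\[
d\operatorname{tr}e^{s\Lambda}=is\sum_jm_je^{is\beta_j}d\beta_j=o(|s|),
\]
which forces $d\beta_j=0$. So the characteristic polynomial of $\Lambda$ is locally constant on $Y$. Hence $\Lambda$ has smooth eigenbundles with finitely many constant eigenvalues, and the closure of $\{e^{s\Lambda}\}$ is a torus.

We now follow the Poincar\'e--Dulac procedure. On vector fields of degree $j$, the operator $[V_0,\cdot]$ is diagonalizable over $\CC$ with finitely many eigenvalues. So $V_j=V_j'+[V_0,Z_j]$, with $V_j'$ and $Z_j$ real and even of degree $j$ and $[V_0,V_j']=0$. For $j\ge1$, conjugation by the time one flow of $Z_j$ replaces $V_j$ by $V_j'$ and leaves lower degrees unchanged. We may therefore assume that $[V_0,V_j]=0$ for $j<r$. On $\cO_M/\cI^r$ the operator $V-V_0$ is then nilpotent and commutes with $V_0$. Consequently $e^{s(V-V_0)}f=e^{-sV_0}\phi_s^*f$ is a polynomial in $s$ of size $o(|s|)$. It is constant, so $(V-V_0)f=0$ in $\cO_M/\cI^r$.
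\end{proof}

\section{Laplace Approximation}\label{sec:laplace}

\subsection{An Estimate on Ordinary Manifolds}

The proof of the following lemma uses the approximation method of Yomdin \cite{Y}. No assumption is made on the singularities of $f$.

\begin{lem}\label{lem:minors}
Let $f$ be a smooth map from a neighborhood of a closed cube $D\subset\R^n$ to $\R^k$, where $1\le k\le n$, and let $\Delta$ be a $k\times k$ minor of $df$. For every $\gamma>0$,
\[
\int_{D\cap\{|f|\le\tau\}}|\Delta|\,dx=O(\tau^{k-\gamma})\qquad\text{as }\tau\to0.
\]
\end{lem}

\begin{proof}
We may assume that $\Delta$ involves the variables $x^1,\dots,x^k$. Put $\rho=\tau^{\gamma/k}$ and fix an integer $d\ge k^2/\gamma$, so that $\rho^d\le\tau^k$. Divide $D$ into $O(\rho^{-n})$ cubes of side at most $\rho$. On one such cube let $p$ be the Taylor polynomial of $f$ of degree $d$ at the center, and let $\Delta_p$ be the corresponding minor of $dp$. Both $f-p$ and $\Delta-\Delta_p$ are $O(\tau^k)$, uniformly over the cubes. In particular $|p|\le C\tau$ wherever $|f|\le\tau$.

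Fix $x^{k+1},\dots,x^n$. By B\'ezout's theorem, each point of $\R^k$ has at most $d^k$ preimages under $p$ at which $\Delta_p\ne0$. By the area formula, the integral of $|\Delta_p|\,dx^1\cdots dx^k$ over $\{|p|\le C\tau\}$ is $O(\tau^k)$. Each cube therefore contributes $O(\rho^{n-k}\tau^k)$, and the total is $O(\rho^{-k}\tau^k)=O(\tau^{k-\gamma})$.
\end{proof}

\subsection{Degenerate Phases on Supermanifolds}

To treat slow vector fields we must let the phase depend on a parameter $0<\eps<1$. We write $u\lesssim v$ if for every $\gamma>0$ we have $|u|\le C_\gamma\eps^{-\gamma}v$, uniformly on the compact set under consideration. Hermitian metrics are antilinear in the first argument.

\begin{defn}
A family of odd functions $\sigma_\eps$ is \emph{localizing} if there are Hermitian metrics $h_\eps$ on $W$ with the following properties. The class of $\sigma_\eps$ in $J/J^2$ is $h_\eps(b,\cdot)$. On compact subsets of charts, the entries of $h_\eps$ and $h_\eps^{-1}$, the coefficients of $\sigma_\eps$, and the first derivatives of all these are $\lesssim1$.
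\end{defn}

\begin{prop}\label{prop:estimate}
Let $Q$ be any odd vector field and $\sigma_\eps$ a localizing family. If $\mu$ is any compactly supported density with $\mu\equiv0\bmod I_Q^{\kappa+1}$, then
\[
\int_M\mu\,e^{-Q\sigma_\eps/\eps^2}\lesssim\eps^{1/2}.
\]
\end{prop}

\begin{proof}
By a partition of unity we may assume that $\mu=[dx\,d\xi]g$ is supported in a cube $D$ inside a chart, and that $g$ is a finite sum of multiples of products
\begin{equation}\label{eq:generators}
Qx^{i_1}\cdots Qx^{i_p}\,Q\xi^{\alpha_1}\cdots Q\xi^{\alpha_q},\qquad p+q=\kappa+1.
\end{equation}
Say that a function $f$, possibly depending on $\eps$, has \emph{weight} $w$ if its coefficients satisfy
\[
f_K\lesssim|b|^{\max(0,(w-|K|)/2)}\quad\text{on }D.
\]
Since $b$ is bounded on $D$, weight $w$ implies every smaller weight, and weights add under multiplication.

The odd functions $Qx^i$ have weight $1$, and the even functions $Q\xi^\alpha$ have weight $2$. The product \eqref{eq:generators} vanishes unless $p\le\min(n,m)$. Since $\kappa=\lfloor(m+\min(n,m))/2\rfloor$, we then have
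\[
p+2q=2\kappa+2-p\ge m+1.
\]
So $g$ has weight $m+1$.

Write $\sigma_\eps=\sum_\alpha\bar b^\alpha(x)\zeta_\alpha+\sigma'$, where $\zeta_\alpha=\sum_\beta(h_\eps)_{\alpha\beta}(x)\xi^\beta$ and $\sigma'\in J^3$. Then $Q\sigma_\eps=h_\eps(b,b)+H+G$, where
\[
H=\sum_\alpha\bar b^\alpha\big(Q\zeta_\alpha-(Q\zeta_\alpha)_{\red}\big)+Q\sigma',\qquad
G=\sum_{i,\alpha}\frac{\partial\bar b^\alpha}{\partial x^i}\,Qx^i\,\zeta_\alpha.
\]
Both $H$ and $G$ are even and lie in $J^2$. We have $Q\sigma'\equiv\sum b^\alpha\partial\sigma'/\partial\xi^\alpha$ modulo $J^4$. Hence the quadratic coefficients of $H$ are $\lesssim|b|$, and $H$ has weight $4$. The $Qx^i$ and the $\zeta_\alpha$ anticommute, so $G^k$ is a finite sum of $k\times k$ minors of $(\partial\bar b^\alpha/\partial x^i)$, each multiplied by a function of weight $2k$.

Expand $e^{-(H+G)/\eps^2}$ in the monomials $H^jG^k$, where $2j+2k\le m$. Apart from the minors, $gH^jG^k$ has weight $m+1+4j+2k$. The top coefficient of $ge^{-Q\sigma_\eps/\eps^2}$ is therefore $\lesssim$ a finite sum of terms
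\begin{equation}\label{eq:terms}
\eps^{-2j-2k}\,|b|^{\frac12+2j+k}\,|\Delta|\,e^{-h_\eps(b,b)/\eps^2}.
\end{equation}
Here $\Delta$ is a $k\times k$ Jacobian minor of $k$ of the functions $\operatorname{Re}b^\alpha,\operatorname{Im}b^\alpha$, and $\Delta=1$ if $k=0$.

Fix $0<\gamma<1$ and put $\tau=\eps^{1-\gamma}$. Where $|b|>\tau$ we have $h_\eps(b,b)/\eps^2\ge\eps^{-\gamma}$ for small $\eps$, so \eqref{eq:terms} decays faster than any power of $\eps$. By Lemma \ref{lem:minors}, or trivially if $k=0$, the integral of \eqref{eq:terms} over $\{|b|\le\tau\}$ is
\[
O\big(\eps^{-2j-2k}\,\tau^{\frac12+2j+2k-\gamma}\big)=O\big(\eps^{\frac12-(m+2)\gamma}\big).
\]
Since $\gamma$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Gaussian Phases}

The Pfaffian of a skew-symmetric $2l\times2l$ matrix $C$ is normalized by $\frac1{l!}(\frac12\theta^tC\theta)^l=\pff(C)\,\theta^1\cdots\theta^{2l}$ for odd variables $\theta^i$. For matrices of odd size it is $0$.

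\begin{lem}\label{lem:gauss}
Let $u$ be a column of $c$ even functions as in \S\ref{sub:delta}, $\theta$ any column of $c$ odd functions, and $C$ any skew-symmetric matrix of even functions. For every compactly supported density $\mu$,
\[
\lim_{\lambda\to\infty}\int_M\mu\,e^{-\lambda(u^tu-\theta^tC\theta)/2}=(2\pi)^{c/2}\int_M\mu\,\pff(C)\,\theta^1\cdots\theta^c\,\delta(u).
\]
\end{lem}

\begin{proof}
The factor $e^{\lambda\theta^tC\theta/2}$ is a polynomial in $\lambda$ of degree at most $c/2$, and the coefficient of $\lambda^{c/2}$ is $\pff(C)\theta^1\cdots\theta^c$. Apply \eqref{eq:delta} to each coefficient.
\end{proof}

\section{Localization Theorems}\label{sec:localization}

In this section $\mu$ is a compactly supported $Q$-invariant density.

\subsection{General Localization Statement}

Suppose that $V=Q^2$ is compact or slow. For an odd function $\sigma$ we define, in the two cases respectively,
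\begin{equation}\label{eq:average}
\sigma_\eps=\int_Tg^*\sigma\,dg,\qquad\qquad\sigma_\eps=\eps^{m+5}\int_0^{\eps^{-m-5}}\phi_s^*\sigma\,ds.
\end{equation}
The first average does not depend on $\eps$. In that case the next lemma is the argument of \cite{SZ}.

\begin{lem}\label{lem:deform}
If $(Q\sigma)_{\red}\ge0$, then
\[
\int_M\mu=\lim_{\eps\to0}\int_M\mu\,e^{-Q\sigma_\eps/\eps^2}.
\]
If the class of $\sigma$ in $J/J^2$ is $h(b,\cdot)$ for a Hermitian metric $h$ on $W$, then $(Q\sigma)_{\red}=h(b,b)$ and $\sigma_\eps$ is localizing, with $h_\eps$ the corresponding average of $h$.
\end{lem}

\begin{proof}
Let $Z(\lambda)=\int_M\mu e^{-\lambda Q\sigma_\eps}$. Applying \eqref{eq:invariance} to $\sigma_\eps e^{-\lambda Q\sigma_\eps}$ gives
\[
Z'(\lambda)=\lambda\int_M\mu\,\sigma_\eps\,(V\sigma_\eps)\,e^{-\lambda Q\sigma_\eps}.
\]
In the compact case this is zero. In the slow case $\|\sigma_\eps\|_k\lesssim1$ for all $k$, and the fundamental theorem of calculus gives $\|V\sigma_\eps\|_0\lesssim\eps^{m+5}$. The flow commutes with $Q$, so $(Q\sigma_\eps)_{\red}\ge0$. For $0\le\lambda\le\eps^{-2}$ the coefficients of $e^{-\lambda Q\sigma_\eps}$ are therefore $\lesssim\eps^{-m}$. Hence $Z'(\lambda)\lesssim\eps^3$ and $Z(\eps^{-2})-Z(0)\lesssim\eps$.

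For the second claim, $b$ is invariant, so the class of $\sigma_\eps$ is $h_\eps(b,\cdot)$. Only the bounds on $h_\eps$ in the slow case remain. The metric $h$ is a finite sum of products of sections of $J/J^2$, so $\phi_s^*h$ has $C^1$ norm $\lesssim1$ for $|s|\le\eps^{-m-5}$. Applying $\phi_s^*$ to the inequality $\phi_{-s}^*h\lesssim h$ gives $h\lesssim\phi_s^*h$. Hence $h\lesssim h_\eps$.
\end{proof}

\begin{thm}\label{thm:order}
Let $Q$ be an odd vector field on a real or CS manifold $M$ of dimension $n|m$, with $Q^2$ compact or slow, and let $\kappa=\min(m,\lfloor(n+m)/2\rfloor)$.
\begin{enumerate}[(i)]
\item The integral $\int_M\mu$ depends only on $\mu$ modulo $I_Q^{\kappa+1}$. More precisely, let $\sigma$ be an odd function with class $h(b,\cdot)$. For every compactly supported density $\mu'\equiv\mu\bmod I_Q^{\kappa+1}$, invariant or not,
\[
\int_M\mu=\lim_{\eps\to0}\int_M\mu'\,e^{-Q\sigma_\eps/\eps^2}.
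\]
\item For all $n$ and $m$ there are a real $Q$ on $\R^{n|m}$ with $Q^2=0$ and a compactly supported invariant density $\mu\equiv0\bmod I_Q^{\kappa}$ with $\int\mu\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), apply Lemma \ref{lem:deform} to $\mu$ and Proposition \ref{prop:estimate} to $\mu'-\mu$.

For (ii), put $p=\min(n,m)$ and $q=\lfloor(m-p)/2\rfloor$, so that $p+q=\kappa$. Name $p+2q$ of the odd coordinates $\xi^1,\dots,\xi^p,\eta^1,\zeta^1,\dots,\eta^q,\zeta^q$, and let
\[
Q=\sum_{i=1}^p\xi^i\frac{\partial}{\partial x^i}+\sum_{j=1}^q\eta^j\zeta^j\frac{\partial}{\partial\zeta^j}.
\]
Then $Q^2=0$. Let $\mu$ be the coordinate density multiplied by all $m$ odd coordinates, in order, and by a bump function $\rho(x)$ of integral $1$. Then $\int\mu f=\int\rho f_{\red}\,dx$. As $(Qf)_{\red}=0$ for all $f$, the density $\mu$ is invariant, and $\int\mu=1$. It is divisible by $\prod_iQx^i\prod_jQ\zeta^j\in I_Q^\kappa$.
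\end{proof}

The next example shows that $I_Q$ cannot be replaced by the ideal of the set $R_Q$, even if infinitely many derivatives are allowed.

\begin{example}\label{ex:flat}
On $\R^{1|2}$ with coordinates $x,\eta,\zeta$, let $b(x)=e^{-1/x^2}$ and
\[
Q=x^3\eta\frac{\partial}{\partial x}+(b+2\eta\zeta)\frac{\partial}{\partial\zeta}.
\]
Then $R_Q=\{0\}$, and $Q^2=0$ because $x^3b'=2b$. Let $g$ be a smooth function on $(0,\infty)$ with $g=1$ on $(0,1]$ and $g=0$ on $[2,\infty)$. Put
\[
\mu=[dx\,d\eta\,d\zeta]\,(x^{-3}bg+g'\eta\zeta)\quad\text{for }x>0,
\]
and $\mu=0$ for $x\le0$. This density is smooth and vanishes to infinite order at $0$. By parity, and since $Q(u(x)\eta)=0$, it suffices to check \eqref{eq:invariance} on functions $u(x)\zeta$:
\[
\int\mu\,Q(u\zeta)=\int_0^\infty\big(g'bu+x^{-3}bg\,(x^3u'+2u)\big)dx=\int_0^\infty(gbu)'dx=0.
\]
So $\mu$ is invariant, yet $\int\mu=-1$. No generalized function supported on $R_Q$ computes the integrals of invariant densities for this $Q$.
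\end{example}

\subsection{Localization Formula}\label{sub:formula}

In this subsection $V=Q^2$ is compact. We fix a splitting as in Lemma \ref{lem:compact} and use it to regard functions on $X$ as functions on $M$.

\begin{defn}
A closed submanifold $Y\subset X^T$ is \emph{admissible} if its ideal sheaf in $C^\infty_X$ is contained in $(b)$.
\end{defn}

An admissible $Y$ contains $R_Q$. Let $c$ be its codimension in $X$. Choose a $T$-equivariant tubular neighborhood $U$ of $Y$, an invariant metric on $\nu_Y$, and an invariant metric connection. In a local orthonormal frame of $\nu_Y$, let $y$ be the column of fiber coordinates, $\omega$ the connection matrix, and $\Omega=d\omega+\omega^2$ the curvature. The torus acts linearly on the fibers, so
\[
Vy=Ay
\]
for a skew-symmetric matrix $A$ of complex functions on $Y$. Invariance of the connection gives $dA+[\omega,A]=0$.

We turn differential forms on $Y$ into functions on $M|_U$ by the homomorphism
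\[
f_0\,df_1\cdots df_k\longmapsto f_0\,Qf_1\cdots Qf_k,
\]
as in the Chern--Weil theory of $Q$-manifolds \cite{KS}, and we keep the same symbols for the images. It is well defined by the chain rule. It carries $d$ to $Q$, because $Q^2$ kills functions on $Y$.

Finally we need an odd section $\theta$ of the pullback of $\nu_Y$ to $M|_U$, that is, a column of odd functions transforming like $y$ under changes of frame, such that
\begin{equation}\label{eq:theta}
V\theta=A\theta,\qquad(Q\theta)_{\red}=y.
\end{equation}
Such a section exists. By admissibility, locally $y^i=\sum_\alpha f^i_\alpha b^\alpha$, and $\theta^i=\sum_\alpha f^i_\alpha\xi^\alpha$ satisfies the second condition. That condition is preserved by patching with a partition of unity and by averaging over $T$. After averaging, the first condition holds too.

\begin{thm}\label{thm:formula}
Let $Q$ be an odd vector field on a real or CS manifold $M$ with $Q^2$ compact. For every admissible $Y$ and all choices as above,
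\begin{equation}\label{eq:main}
\int_M\mu=(2\pi)^{c/2}\int_{M|_U}\mu\,\pff(A+\Omega)\,\theta^1\cdots\theta^c\,\delta(Q\theta).
\end{equation}
If $A$ is invertible, then also
\begin{equation}\label{eq:inverse}
\int_M\mu=(2\pi)^{c/2}\int_{M|_U}\mu\,\frac{Qy^1\cdots Qy^c}{\pff(A+\Omega)}\,\delta(y).
\end{equation}
The integrands do not depend on the orthonormal frame.
\end{thm}

\begin{proof}
The operator $\nabla=Q+\omega$ acts on sections of the pullback of $\nu_Y$, and in a frame $\nabla^2=V+\Omega$. Put $B=\nabla\theta$. By \eqref{eq:theta},
\[
B_{\red}=y,\qquad\nabla B=(A+\Omega)\theta.
\]
The odd function $\sigma_1=\frac12\theta^tB$ is independent of the frame and $T$-invariant. Since $\omega$ is skew-symmetric,
\begin{equation}\label{eq:phase}
Q\sigma_1=\tfrac12\big((\nabla\theta)^tB-\theta^t\nabla B\big)=\tfrac12\big(B^tB-\theta^t(A+\Omega)\theta\big).
\end{equation}

By Lemma \ref{lem:deform} there is an invariant odd function $\sigma_2$ with $(Q\sigma_2)_{\red}=h(b,b)$ for some Hermitian metric $h$. Let $0\le\rho\le1$ be an invariant function on $X$, supported in $U$ and equal to $1$ near $Y$. Put
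\begin{equation}\label{eq:sigma}
\sigma=\rho\sigma_1+(1-\rho)\sigma_2.
\end{equation}
Then $\sigma$ is invariant, and $(Q\sigma)_{\red}=\frac12\rho|y|^2+(1-\rho)h(b,b)$ is positive off $Y$. So $e^{-\lambda Q\sigma}$ decays exponentially on compact sets disjoint from $Y$. By \eqref{eq:phase} and Lemma \ref{lem:gauss}, every compactly supported density $\mu'$ satisfies
\begin{equation}\label{eq:limit}
\lim_{\lambda\to\infty}\int_M\mu'e^{-\lambda Q\sigma}=(2\pi)^{c/2}\int_{M|_U}\mu'\,\pff(A+\Omega)\,\theta^1\cdots\theta^c\,\delta(B).
\end{equation}
Here one first takes $\mu'$ supported over the domain of a frame, which shows that the right side is independent of the frame, and then uses a partition of unity. The entries of $B-Q\theta=\omega\theta$ are annihilated by $\theta^1\cdots\theta^c$, so $\delta(B)$ may be replaced by $\delta(Q\theta)$. For $\mu'=\mu$ the left side is $\int_M\mu$ by Lemma \ref{lem:deform}. This proves \eqref{eq:main}.

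If $A$ is invertible, so is $A+\Omega$, since $\Omega$ is nilpotent. It commutes with $\nabla$, by $dA+[\omega,A]=0$ and the Bianchi identity. The invariant section
\[
\theta=(A+\Omega)^{-1}\nabla y
\]
has $B=(A+\Omega)^{-1}\nabla^2y=y$, so it satisfies \eqref{eq:theta}. Modulo the ideal $(y)$ we have $\theta^1\cdots\theta^c\equiv\det(A+\Omega)^{-1}Qy^1\cdots Qy^c$. Substituting in \eqref{eq:limit} and using $\det=\pff^2$ gives \eqref{eq:inverse}.
\end{proof}

We now make specific choices of $Y$. Let $F$ be the union of those components of the vanishing space of $Q^2$ that meet $R_Q$, and take $Y=F_{\red}$. Then $A$ is invertible. By Lemma \ref{lem:compact}, $F$ is cut out locally by $y^1,\dots,y^{2l}$ and by odd coordinates $\psi^1,\dots,\psi^{2l}$.

\begin{cor}\label{cor:F}
With no assumption on the vanishing space of $Q$, we have $\int_M\mu=\int_F\mu_F$, where
\[
\mu_F=(2\pi)^l\Big\langle\frac{\det(\partial Qy^i/\partial\psi^j)}{\pff(A+\Omega)}\,[y|\psi],\ \mu\Big\rangle .
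\]
The density $\mu_F$ is invariant under $Q|_F$. The contribution of a component of $F$ of dimension $n'|m'$ depends only on $\mu$ modulo $I_V+I_Q^{\kappa(n'|m')+1}$.
\end{cor}

\begin{proof}
Near $Y$ we have $y=A^{-1}Vy\in I_Q$, and off $Y$ we have $b\ne0$. So $Y$ is admissible. Since $Q$ is tangent to $F$, modulo $(y)$ we can write $Qy^i\equiv\sum_jC_{ij}\psi^j$ with $C_{ij}$ even. Then $Qy^1\cdots Qy^{2l}\equiv\det(C)\,\psi^1\cdots\psi^{2l}$, and the formula follows from \eqref{eq:inverse} and \eqref{eq:contraction}.

For $\mu'=\mu\,Qf$ the left side of \eqref{eq:limit} vanishes, because $(Qf)e^{-\lambda Q\sigma}=Q(fe^{-\lambda Q\sigma})$. Hence $\int_F\mu_F\,Qf=0$, and $\mu_F$ is invariant. Since $(Q|_F)^2=0$, Theorem \ref{thm:order} applies on each component and gives the last claim.
\end{proof}

For $Q=d+\iota_v$ on $\Pi TX$ we have $F=\Pi T(X^T)$. With $\psi=dy$ the determinant is $1$, and the corollary is the Berline--Vergne formula.

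Example \ref{ex:flat} shows that a formula supported on $R_Q$ itself needs some hypothesis. Cleanness is enough.

\begin{cor}\label{cor:clean}
Suppose that $Q$ is clean, for instance that $N$ is a subsupermanifold. Then $Y=R_Q$ is admissible, and the equations $Q\theta=0$, $\theta=0$ define a subsupermanifold of codimension $c|c$ with reduced manifold $R_Q$. If $P$ is the union of its components for which $c=2l$ is even, then
\[
\int_M\mu=(2\pi)^l\int_P\inner{\pff(A+\Omega)\,[Q\theta|\theta],\mu}.
\]
\end{cor}

\begin{proof}
Admissibility follows from cleanness and $R_Q\subset X^T$. Write $\theta^i\equiv\sum f^i_\alpha\xi^\alpha$ modulo $J^3$. Then $y^i=\sum f^i_\alpha b^\alpha$, so $dy^i=\sum f^i_\alpha\,db^\alpha$ at points of $Y$. Hence $(f^i_\alpha)$ has rank $c$ there, and $(Q\theta,\theta)$ is part of a chart. Now apply \eqref{eq:main} and \eqref{eq:contraction}.
\end{proof}

For example, let $E$ be a real vector bundle on $Y$ and $Q=d$ on $\Pi T(\Pi E)$. Then $N=\Pi E$ is totally degenerate, $A=0$ and $P=\Pi TY$ when $E$ has even rank. The corollary integrates $\mu$ against the Euler form of $E$.

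\begin{cor}\label{cor:nondeg}
Suppose that $Q$ is non-degenerate, and take $Y=N_{\red}$. Then $N$ has codimension $2l|2l$, it is cut out by $y$ and $Qy$, and
\begin{equation}\label{eq:nondeg}
\int_M\mu=(2\pi)^l\int_N\inner{\pff(A)^{-1}[y|Qy],\mu}.
\end{equation}
\end{cor}

\begin{proof}
At $x\in Y$, the field $Q$ is an odd automorphism of $I_Q/\mathfrak m_xI_Q$. The even part of this space is the conormal space of $Y$, where $Q^2$ acts by $A$. So the skew-symmetric matrix $A$ is invertible and has even size $2l$. It follows that $y=A^{-1}Vy\in I_Q$, and that $y$ and $Qy$ give a basis of $I_Q/\mathfrak m_xI_Q$. They are therefore coordinates cutting out $N$. The entries of $\Omega$ lie in $I_Q$, so \eqref{eq:inverse} and \eqref{eq:contraction} give \eqref{eq:nondeg}.
\end{proof}

This is the CS statement expected in \cite{SV}. In the real case, $L$ has matrix $\left(\begin{smallmatrix}0&1\\-A&0\end{smallmatrix}\right)$ in the basis of $\nu_N$ dual to $(y,Qy)$. With the conventions of \cite{Z} this gives $\sqrt{\ber(L)}\otimes o=(-1)^l\pff(A)^{-1}[y|Qy]$, so \eqref{eq:nondeg} is \eqref{eq:Z}.

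\subsection{Localization without a Torus Action}

Suppose now that $V=Q^2$ is slow and $Q$ is clean. Let $Y=R_Q$. Its ideal in $\cO_M$ is $\cI=I_Q+J$, which contains $V\cO_M$. Apply Lemma \ref{lem:normalform} with $r=3m+5$. The resulting identification supplies a tubular neighborhood $U$ and a splitting over it. Choose a metric and a metric connection on $\nu_Y$ invariant under the torus of $V_0$. Define $y$, $\omega$ and $\Omega$ as in \S\ref{sub:formula}, and define $A$ by $V_0y=Ay$.

\begin{thm}\label{thm:slow}
Let $Q$ be a clean odd vector field on a compact real supermanifold, with $Q^2$ slow. There is a real section $\theta$ satisfying \eqref{eq:theta} modulo $\cI^r$. For every such $\theta$, and $U$ small enough, \eqref{eq:main} holds with $Y=R_Q$. If $A$ is invertible then \eqref{eq:inverse} holds. If $Q$ is non-degenerate then \eqref{eq:nondeg} holds, and hence so does \eqref{eq:Z}.
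\end{thm}

\begin{proof}
Since $Q\cO_M\subset\cI$, the field $Q$ acts on $\cO_M/\cI^r$. Its square there is $V_0$, so it commutes with the torus of $V_0$. The construction of $\theta$ and the algebraic identities in the proof of Theorem \ref{thm:formula} are therefore valid in $\cO_M/\cI^r$.

To prove \eqref{eq:main}, put $u=B=\nabla\theta$. To prove \eqref{eq:inverse}, put $\theta=(A+\Omega)^{-1}\nabla y$ and $u=y$. In both cases $u\equiv B\bmod\cI^r$ and $u_{\red}=y+O(|y|^r)$. Shrink $U$ so that $u_{\red}$ vanishes only on $Y$, and let
\[
S=\tfrac12\big(u^tu-\theta^t(A+\Omega)\theta\big).
\]
Define $\sigma$ by \eqref{eq:sigma}, now without requiring $\rho$ or $\sigma_2$ to be invariant. Then $V\sigma\equiv0$ and $Q\sigma\equiv S$ modulo $\cI^r$. By cleanness, $|b|$ is comparable to $|y|$ near $Y$. If the support of $\rho$ is small, it follows that $(Q\sigma)_{\red}\ge c_0h(b,b)$ for some $c_0>0$.

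Let $\sigma_\eps$ be the time average \eqref{eq:average}. We claim that
\begin{equation}\label{eq:compare}
\int_M\mu\,\big(e^{-Q\sigma_\eps/\eps^2}-\rho\,e^{-S/\eps^2}\big)\longrightarrow0.
\end{equation}
We have $(Q\sigma_\eps)_{\red}\ge c_0h_\eps(b,b)$, and $h\lesssim h_\eps$ by the proof of Lemma \ref{lem:deform}. So outside the set $\{|y|\le\eps^{1/2}\}$ both terms decay faster than any power of $\eps$.

The flow preserves $\cI^r$ and $V\sigma\in\cI^r$. Hence $\sigma_\eps\equiv\sigma$ and $Q\sigma_\eps\equiv S$ modulo $\cI^r$. The coefficients of $Q\sigma_\eps-S$ thus vanish to order $r-m$ on $Y$. Their derivatives are $\lesssim1$, so by Taylor's theorem they are $\lesssim|y|^{r-m}$. The coefficients of $e^{-S/\eps^2}$ are $O(\eps^{-m})$. On $\{|y|\le\eps^{1/2}\}$, where $\rho=1$ for small $\eps$, the coefficients of
\[
e^{-S/\eps^2}\big(e^{(S-Q\sigma_\eps)/\eps^2}-1\big)
\]
are therefore $\lesssim\eps^{-m}\eps^{(r-m)/2-2}=\eps^{1/2}$. This proves \eqref{eq:compare}.

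By Lemma \ref{lem:deform} we conclude that $\int_M\mu=\lim_{\eps\to0}\int_M\mu\rho\,e^{-S/\eps^2}$. Lemma \ref{lem:gauss} now gives \eqref{eq:main} and \eqref{eq:inverse} as before.

Finally, $J^{m+1}=0$ gives $\cI^r\subset I_Q^2$, so $Vy\equiv Ay\bmod I_Q^2$. The proof of Corollary \ref{cor:nondeg} needs only this congruence and \eqref{eq:inverse}. So \eqref{eq:nondeg} holds when $Q$ is non-degenerate.
\end{proof}

The growth condition cannot be relaxed to linear growth.

\begin{example}\label{ex:linear}
On $\R^{0|2}$ let $Q=(1+\eta\zeta)\,\partial/\partial\zeta$ and $\mu=[d\eta\,d\zeta](1-\eta\zeta)$. The flow of $Q^2=-\eta\,\partial/\partial\zeta$ is $\zeta\mapsto\zeta-s\eta$, which grows linearly. The image of $Q$ is spanned by $1+\eta\zeta$ and $\eta$, so $\mu$ is invariant by \eqref{eq:invariance}. The vanishing space of $Q$ is empty, but $\int\mu=-1$.
\end{example}

\end{document}
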